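\documentclass[11pt,notitlepage,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of local compactness and nonvanishing\\ for weakly singular nonlocal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the space $\cD^j(\R^N)$ of functions $u\in L^2(\R^N)$ for which the energy
\[
\cE_j(u,u)=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))^2j(x-y)\,dxdy
\]
is finite. Jarohs and Weth proved that this space embeds locally compactly into $L^2(\R^N)$ whenever the L\'evy kernel $j$ is not integrable. We derive their theorem directly from the inequality $a^2\le (a-b)^2+2ab$ and dominated convergence. No smoothing, Fourier analysis or criterion of Arzel\`a--Ascoli or Kolmogorov--Riesz type is involved. The argument treats all sets of finite measure at once, and a few more lines give the alternative between vanishing and nonvanishing for bounded sequences.
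\end{abstract}

\section{Introduction}\label{sec:introduction}

This note concerns the energy spaces of nonlocal operators of the form
\[
Iu(x)=P.V.\int_{\R^N}(u(x)-u(y))j(x-y)\,dy,
\]
where the kernel $j:\R^N\to[0,\infty]$ is measurable and finite almost everywhere. The choice $j(z)=|z|^{-N-\alpha}$, $\alpha\in(0,2)$, gives a multiple of the fractional Laplacian. We allow much weaker singularities, such as $|z|^{-N}$ near the origin, and we impose no pointwise lower bound on $j$. The customary hypothesis, which ensures that $I$ is defined on $C^2_c(\R^N)$, is
\[
(A1)\qquad \text{$j$ is even}\quad\text{and}\quad 0<\int_{\R^N}\min\{1,|z|^2\}j(z)\,dz<\infty .
\]
The bilinear form of $I$ and its domain are
\begin{align*}
\cE_j(u,v)&:=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(v(x)-v(y))j(x-y)\,dxdy,\\
\cD^j(\R^N)&:=\{u\in L^2(\R^N)\;:\;\cE_j(u,u)<\infty\}.
\end{align*}
With or without $(A1)$, the norm given by $\|u\|^2:=\cE_j(u,u)+\|u\|_{L^2(\R^N)}^2$ makes $\cD^j(\R^N)$ a Hilbert space. Indeed, a Cauchy sequence converges in $L^2(\R^N)$, hence a.e.\ along a subsequence, and Fatou's lemma then gives convergence with respect to $\|\cdot\|$. For open $\Omega\subset\R^N$, we write $\cD^j(\Omega)$ for the subspace of functions vanishing outside $\Omega$.

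Given a measurable set $K\subset\R^N$, put $R_Ku:=1_Ku$. The embedding $\cD^j(\R^N)\hookrightarrow L^2(\R^N)$ is called \emph{locally compact} if $R_K:\cD^j(\R^N)\to L^2(\R^N)$ is compact whenever $K$ is compact. This cannot hold for integrable $j$, because then $\|\cdot\|$ is equivalent to the $L^2$-norm on all of $L^2(\R^N)$. One therefore has to assume
\[
(A2)\qquad \int_{\R^N}j(z)\,dz=\infty .
\]
Jarohs and Weth \cite{JW20} discovered that nothing more is required of a kernel satisfying $(A1)$. Our purpose is to give a simpler proof of their result. The following statement contains \cite[Theorems 1.1, 1.2 and 3.4]{JW20}. We omit $(A1)$, as the proof does not use it.

\begin{thm}\label{thm:compactness}
Let $j$ satisfy $(A2)$. Then $R_K:\cD^j(\R^N)\to L^2(\R^N)$ is compact for every measurable set $K\subset\R^N$ with $|K|<\infty$. In particular, $\cD^j(\R^N)\hookrightarrow L^2(\R^N)$ is locally compact, and $\cD^j(\Omega)\hookrightarrow L^2(\Omega)$ is compact for every open set $\Omega$ of finite measure.
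\end{thm}

For bounded $\Omega$ and a class of radial kernels, compactness had been obtained by Correa and de Pablo \cite[Theorem 2.1]{CP18} from the growth of the Fourier symbol of $I$ and Pego's compactness criterion. The proof of local compactness in \cite{JW20} has three steps. First, convolution with an $L^1$-function is shown to be locally compact, by the Arzel\`a--Ascoli theorem, smooth approximation and Young's inequality. Second, Jensen's inequality shows that $u$ is close to its average with weight $j\,1_{\{|z|\ge\delta\}}$. Third, these facts are combined to obtain total boundedness. Sets of finite measure are then reached by a separate argument, involving the decreasing rearrangement of $j$, the killing measure and truncations of $u$. Averaging by convolution is also the method of \cite[Theorem 2.14]{FPS23}, and $L^p$-versions of the theorem are given in \cite[Theorem 3.81]{F20} and \cite[Theorem 6.2]{F23}.

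The proof below does not approximate $u$ and does not use equicontinuity. We take a weakly null sequence, replace $j$ by a bounded integrable kernel $q\le j$, and expand the square in the energy. The mixed term tends to zero, because $q(x-\cdot)$ is itself a test function for weak $L^2$-convergence. What remains is $\int_Ku_n^2\,dx$ multiplied by the mass of $q$, and this mass can be made as large as we wish.

The ingredients have earlier sources. The idea of using an integrable minorant of $j$ with large mass is due to Jarohs and Weth. Splitting an operator with integrable kernel into a multiplication operator and an integral operator is standard in nonlocal diffusion, see e.g.\ \cite{AMRT08,RS14}. Our treatment of the mixed term is the textbook argument for Hilbert--Schmidt kernels. Truncation of $j$ in height appears in \cite[Section 5]{JW20} for the Poincar\'e inequality and in \cite[Lemma 2.2]{AJ26} for the killing measure. The contribution of this note is the observation that these elementary devices alone prove Theorem~\ref{thm:compactness}.

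They also prove the following variant of Lions' lemma \cite[Lemma I.1]{L84}, which is \cite[Theorem 1.3]{JW20}.

\begin{thm}\label{thm:nonvanishing}
Let $j$ satisfy $(A2)$. Then every bounded sequence $(u_n)_n$ in $\cD^j(\R^N)$ has one of the following two properties.
\begin{enumerate}
\item[(i)] For each $\eps>0$, we have $\int_{\{|u_n|\ge\eps\}}u_n^2\,dx\to0$ as $n\to\infty$.
\item[(ii)] For suitable points $x_n\in\R^N$, a subsequence of $(u_n(\cdot+x_n))_n$ converges weakly in $\cD^j(\R^N)$ to a nonzero function.
\end{enumerate}
\end{thm}

In \cite{JW20}, this alternative is deduced from local compactness together with killing measure estimates. Our proof needs neither.

Section~\ref{sec:local-compactness} contains the basic inequality and the proof of Theorem~\ref{thm:compactness}. In Section~\ref{sec:nonvanishing}, we apply the same inequality to superlevel sets and obtain Theorem~\ref{thm:nonvanishing}.

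All functions are real-valued. We write $B_r:=\{z\in\R^N:|z|<r\}$, and $\|\cdot\|_p$ stands for the norm of $L^p(\R^N)$.

\section{Local compactness}\label{sec:local-compactness}

From now on we assume $(A2)$, and we set
\[
q_m:=\min\{j,m\}\,1_{B_m}\in L^1(\R^N)\cap L^2(\R^N)\qquad\text{for $m\in\N$.}
\]
By monotone convergence, $\|q_m\|_1\to\infty$ as $m\to\infty$. For $u\in L^2(\R^N)$ and every $x\in\R^N$, the number $[q_m*u](x)$ is the $L^2$-scalar product of $u$ with $q_m(x-\cdot)$, so that
\begin{equation}\label{eq:bound}
|[q_m*u](x)|\le\int_{\R^N}|u(y)|\,q_m(x-y)\,dy\le\|q_m\|_2\|u\|_2 .
\end{equation}

\begin{lemma}\label{lem:square}
If $u\in\cD^j(\R^N)$, $m\in\N$ and $K\subset\R^N$ has finite measure, then
\[
\|q_m\|_1\int_Ku^2\,dx\le 2\,\cE_j(u,u)+2\int_Ku\,(q_m*u)\,dx .
\]
\end{lemma}

\begin{proof}
Since $a^2\le(a-b)^2+2ab$ and $0\le q_m\le j$, we have
\[
u(x)^2q_m(x-y)\le(u(x)-u(y))^2j(x-y)+2u(x)u(y)q_m(x-y).
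\]
Now integrate over $y\in\R^N$ and $x\in K$. The last term is integrable by \eqref{eq:bound}, as $u\in L^1(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
A bounded sequence in the Hilbert space $\cD^j(\R^N)$ has a weakly convergent subsequence. After subtracting the limit, we only need to show that $u_n\weakto0$ in $\cD^j(\R^N)$ implies $\int_Ku_n^2\,dx\to0$.

Let $C:=\sup_n\|u_n\|^2$, and fix $m\in\N$. Since $u_n\weakto0$ also in $L^2(\R^N)$, we have $[q_m*u_n](x)\to0$ for every $x\in\R^N$. By \eqref{eq:bound} and since $|K|<\infty$, dominated convergence gives $q_m*u_n\to0$ in $L^2(K)$. Hence $\int_Ku_n\,(q_m*u_n)\,dx\to0$ by the Cauchy--Schwarz inequality, and Lemma~\ref{lem:square} yields
\[
\|q_m\|_1\,\limsup_{n\to\infty}\int_Ku_n^2\,dx\le 2C .
\]
As $\|q_m\|_1\to\infty$ for $m\to\infty$, the upper limit is zero.
\end{proof}

\begin{remark}
Neither the topology nor the translations of $\R^N$ are essential for this argument. Let $(X,\mu)$ be a $\sigma$-finite measure space, let $J:X\times X\to[0,\infty)$ be measurable, and let $K,X_1,X_2,\dots\subset X$ have finite measure. Suppose that
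\[
c_m:=\inf_{x\in K}\int_{X_m}\min\{J(x,y),m\}\,d\mu(y)\to\infty\qquad\text{as $m\to\infty$.}
\]
If $1<p<\infty$, $u_n\weakto0$ in $L^p(X)$ and $\int_X\int_X|u_n(x)-u_n(y)|^pJ(x,y)\,d\mu(y)d\mu(x)\le C$ for all $n$, then $u_n\to0$ in $L^p(K)$. Indeed, the convexity inequality $|a|^p\le|a-b|^p+p|a|^{p-2}ab$ gives
\[
c_m\int_K|u_n|^p\,d\mu\le C+p\int_K|u_n|^{p-1}|g_n|\,d\mu,\qquad g_n(x):=\int_{X_m}u_n(y)\min\{J(x,y),m\}\,d\mu(y).
\]
For fixed $m$, the functions $g_n$ are uniformly bounded and tend to zero pointwise, hence in $L^p(K)$. We conclude as before, now with H\"older's inequality.
\end{remark}

\section{Vanishing and nonvanishing}\label{sec:nonvanishing}

If all sequences of translates of $(u_n)_n$ are weakly null, then $q_m*u_n$ tends to zero uniformly. This allows the set $K$ in Lemma~\ref{lem:square} to depend on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Let $C:=\sup_n\|u_n\|^2$, and assume that (ii) fails. For any choice of points $x_n\in\R^N$, the sequence $(u_n(\cdot+x_n))_n$ is bounded in $\cD^j(\R^N)$, and zero is the only possible weak limit of a subsequence. Thus $u_n(\cdot+x_n)\weakto0$ in $\cD^j(\R^N)$, and hence in $L^2(\R^N)$. Fix $m\in\N$. By \eqref{eq:bound}, we may choose $x_n$ with $\|q_m*u_n\|_\infty\le2|[q_m*u_n](x_n)|$, and then
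\[
\|q_m*u_n\|_\infty\le 2\,\Bigl|\int_{\R^N}u_n(y+x_n)\,q_m(-y)\,dy\Bigr|\to0\qquad\text{as $n\to\infty$.}
\]
Given $\eps>0$, the set $K_n:=\{|u_n|\ge\eps\}$ has finite measure, and $\int_{K_n}|u_n|\,dx\le\eps^{-1}\|u_n\|_2^2\le C/\eps$. By Lemma~\ref{lem:square},
\[
\|q_m\|_1\int_{K_n}u_n^2\,dx\le2C+\frac{2C}{\eps}\,\|q_m*u_n\|_\infty .
\]
Letting first $n\to\infty$ and then $m\to\infty$, we obtain (i).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMRT08}
F.~Andreu, J.~M. Maz\'on, J.~D. Rossi and J.~Toledo, \emph{The Neumann problem for nonlocal nonlinear diffusion equations}, J. Evol. Equ. \textbf{8} (2008), 189--215.

\bibitem{AJ26}
R.~Arora and S.~Jarohs, \emph{Nonlocal Sobolev-Orlicz embeddings and boundedness of critical nonlocal equations}, arXiv:2612.03529.

\bibitem{CP18}
E.~Correa and A.~de Pablo, \emph{Nonlocal operators of order near zero}, J. Math. Anal. Appl. \textbf{461} (2018), 837--867; arXiv:1710.03939.

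\bibitem{F20}
G.~Foghem, \emph{$L^2$-theory for nonlocal operators on domains}, Ph.D. thesis, Universit\"at Bielefeld, 2020; arXiv:2408.05389.

\bibitem{F23}
G.~Foghem, \emph{Stability of complement value problems for $p$-L\'evy operators}, arXiv:2303.03776.

\bibitem{FPS23}
G.~Foghem, D.~Padilla-Garza and M.~Schmidtchen, \emph{Gradient flow solutions for porous medium equations with nonlocal L\'evy-type pressure}, arXiv:2311.15340.

\bibitem{JW20}
S.~Jarohs and T.~Weth, \emph{Local compactness and nonvanishing for weakly singular nonlocal quadratic forms}, Nonlinear Anal. \textbf{193} (2020), 111431; arXiv:1811.12850. Statement numbers refer to the arXiv version.

\bibitem{L84}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{RS14}
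A.~Rodr\'iguez-Bernal and S.~Sastre-G\'omez, \emph{Linear nonlocal diffusion problems in metric measure spaces}, arXiv:1412.5438.

\end{thebibliography}

\end{document}
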